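\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\KK}{{\mathbb K}}
\newcommand{\QQ}{{\mathbb Q}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{prp}{Proposition}[section]
\newtheorem{clm}[prp]{Claim}
\numberwithin{equation}{section}

\begin{document}
\title{Modified diagonals of products and the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We deduce O'Grady's theorem on the modified diagonals of a product from two elementary identities between cycles. The proof is valid with integer coefficients and for singular varieties.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Fix a complete variety $X$ over a field $\KK$, a point $a\in X(\KK)$ and an integer $m\ge 1$. A subset $I\subset\{1,\ldots,m\}$ determines a morphism $\delta_I\colon X\to X^m$, whose $i$-th component is the identity for $i\in I$ and the constant $a$ for $i\notin I$. Put $\Delta^m_I:=\delta_{I,*}[X]$. The \emph{$m$-th modified diagonal} is the cycle
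\begin{equation}\label{gamma}
\Gamma^m(X;a):=\sum_{I\subset\{1,\ldots,m\}}(-1)^{m-|I|}\Delta^m_I .
\end{equation}
This agrees with the definition in~\cite{ogrady}: the term $I=\emptyset$ is zero if $\dim X>0$, and the whole sum is zero if $\dim X=0$. For a suitable base point, the class of $\Gamma^3$ is torsion in the Chow group when $X$ is a hyperelliptic curve (Gross and Schoen~\cite{groscho}) or a complex $K3$ surface (Beauville and Voisin~\cite{beauvoisin}). O'Grady's main result on these cycles, Proposition~0.2 of~\cite{ogrady}, says that if $X,Y$ are smooth and projective, and $\Gamma^m(X;a)$ and $\Gamma^n(Y;b)$ are torsion, then $\Gamma^{m+n-1}(X\times Y;(a,b))$ is torsion. In Section~\ref{sec:products} we will prove it in the following form, where $\sim$ is rational equivalence of cycles with integer coefficients.

\begin{prp}\label{prp:main}
Let $X,Y$ be complete varieties, possibly singular, with points $a\in X(\KK)$ and $b\in Y(\KK)$. Let $m,n,d$ be positive integers such that $d\,\Gamma^m(X;a)\sim 0$ and $d\,\Gamma^n(Y;b)\sim 0$. Then
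\[
d\,\Gamma^{m+n-1}(X\times Y;(a,b))\sim 0 .
\]
\end{prp}

To recover O'Grady's statement, take for $d$ a common multiple of the orders of the two classes.

We know of two earlier proofs. In both, the first task is to move the small diagonal of $X^{m+n-1}$ into the locus where at most $m-1$ coordinates differ from $a$, and likewise for $Y$. O'Grady does this by induction, with explicit binomial coefficients, and then checks in four cases that the coefficients cancel on the product. Moonen and Yin~\cite[3.11]{moy} gave a shorter proof. They filter the Chow groups of the powers of $X$ by means of a motivic decomposition and express the vanishing of $\Gamma^m$ through that filtration. They then show that the vanishing of $\Gamma^m$ implies that of $\Gamma^{m+1}$ (stability), and use stability in an induction which places the diagonal deep enough in the filtration, see~\cite[3.1--3.4, 3.9]{moy}.

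The proof given here omits that task, and with it the induction, the filtration and the appeal to stability. We regard a modified diagonal as an iterated finite difference of the small diagonal. The Leibniz rule writes $\Gamma^{m+n-1}(X\times Y;(a,b))$ as a sum of exterior products, and in each product one factor is \emph{equal, as a cycle}, to a signed sum of push-forwards of $\Gamma^m(X;a)$ or of $\Gamma^n(Y;b)$.

Several ingredients come from earlier work. Formula~\eqref{difference} below is the cycle version of Moonen and Yin's description of $\Gamma^m$ by projectors~\cite[2.4, 2.5]{moy}. Their proof of stability also uses a map which repeats a coordinate, and their proof for products also ends with the pigeonhole principle. Expanding a product of binomials and killing each monomial is the method used to change the base point in~\cite[Cor.~2.3]{voisin} and~\cite[3.10]{moy}. The vanishing that we draw from Claim~\ref{clm:key} appears, for smooth projective varieties and rational coefficients, in~\cite[Prop.~2.2]{voisin} (the case $e=m+1$, $|J|=m$) and in the proof of~\cite[3.10]{moy}; in both places it is deduced from stability. Our contribution is to obtain it directly from an identity of cycles, and to combine it with the Leibniz rule.

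Subsections~\ref{subsec:stability} and~\ref{subsec:application} play no part in the proof. The first recovers stability. The second uses Proposition~\ref{prp:main} to show that the companion statement on blow-ups in~\cite{ogrady} needs a further hypothesis.

\subsection{Conventions and notation}
Varieties are geometrically integral; this is automatic for a smooth connected $\KK$-scheme with a rational point. We write $\Delta^e(X):=\Delta^e_{\{1,\ldots,e\}}$ for the small diagonal of $X^e$. As in~\cite{ogrady}, $A\equiv 0$ means that $dA\sim 0$ for some integer $d\neq 0$. We quote~\cite{ogrady} with its published numbering, and~\cite{moy,voisin} with their arXiv numbering.

\section{Preliminaries}
\subsection{}\label{subsec:facts}
The proof uses two facts about cycles, see Section~1.4 and Proposition~1.10 of~\cite{fulton}.
\begin{enumerate}
\item Proper push-forward is functorial on cycles and preserves rational equivalence.
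\item The exterior product satisfies $(f\times g)_*(A\times B)=f_*A\times g_*B$ for proper $f,g$. Moreover $A\times B\sim 0$ if $A\sim 0$ or $B\sim 0$.
\end{enumerate}
All morphisms below are proper, because the varieties are complete.

\subsection{}
Let $\rho_i$ be push-forward of cycles by the morphism $X^e\to X^e$ which replaces the $i$-th coordinate by $a$. The operators $\rho_1,\ldots,\rho_e$ commute, preserve rational equivalence, and satisfy
\begin{equation}\label{erase}
\rho_i\Delta^e_I=\Delta^e_{I\setminus\{i\}} .
\end{equation}
For $J\subset\{1,\ldots,e\}$ put
\[
\rho_J:=\prod_{i\in J}\rho_i,\qquad D_J:=\prod_{i\in J}(1-\rho_i).
\]
Expanding the product and using~\eqref{erase} we get
\begin{equation}\label{difference}
\Gamma^e(X;a)=D_{\{1,\ldots,e\}}\Delta^e(X).
\end{equation}
We use the same symbols for the operators attached to $(Y,b)$ and to $(X\times Y,(a,b))$.

\section{Products}\label{sec:products}
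\subsection{A preliminary computation}
\begin{clm}\label{clm:key}
If $J\subset\{1,\ldots,e\}$ has at least $m$ elements, there is a morphism $f\colon X^m\to X^e$ giving an equality of cycles
\begin{equation}\label{key}
D_J\Delta^e(X)=D_J f_*\Gamma^m(X;a).
\end{equation}
In particular, if $d\,\Gamma^m(X;a)\sim 0$ then $d\,D_J\Delta^e(X)\sim 0$.
\end{clm}
\begin{proof}
Choose a map $\sigma\colon\{1,\ldots,e\}\to\{1,\ldots,m\}$ whose restriction to $J$ is surjective, and let $f(x_1,\ldots,x_m):=(x_{\sigma(1)},\ldots,x_{\sigma(e)})$. Then $f_*\Delta^m_I=\Delta^e_{\sigma^{-1}(I)}$. If $I\neq\{1,\ldots,m\}$, some $j\in J$ lies outside $\sigma^{-1}(I)$, so the factor $1-\rho_j$ of $D_J$ kills this cycle by~\eqref{erase}. Thus $D_Jf_*$ kills every term of~\eqref{gamma} other than the small diagonal, which it sends to $D_J\Delta^e(X)$. The last assertion holds because $D_Jf_*$ preserves rational equivalence.
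\end{proof}

\subsection{Proof of the main result}
Let $e:=m+n-1$ and identify $(X\times Y)^e$ with $X^e\times Y^e$. For cycles $A$ on $X^e$ and $B$ on $Y^e$ we have $\rho_i(A\times B)=\rho_iA\times\rho_iB$. This gives the usual Leibniz rule for finite differences:
\[
(1-\rho_i)(A\times B)=\bigl((1-\rho_i)A\bigr)\times B+(\rho_iA)\times\bigl((1-\rho_i)B\bigr).
\]
Apply it for $i=1,\ldots,e$ to $\Delta^e(X\times Y)=\Delta^e(X)\times\Delta^e(Y)$. By~\eqref{difference} the result is
\begin{equation}\label{leibniz}
\Gamma^e(X\times Y;(a,b))=\sum_{J\sqcup K=\{1,\ldots,e\}}\bigl(\rho_KD_J\Delta^e(X)\bigr)\times\bigl(D_K\Delta^e(Y)\bigr).
\end{equation}
In each term $|J|+|K|=m+n-1$, so $|J|\ge m$ or $|K|\ge n$. Claim~\ref{clm:key} gives $d\,D_J\Delta^e(X)\sim 0$ in the first case and $d\,D_K\Delta^e(Y)\sim 0$ in the second. By Subsection~\ref{subsec:facts}, $d$ times each term of~\eqref{leibniz} is rationally equivalent to zero. This proves Proposition~\ref{prp:main}.\qed

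\subsection{Stability}\label{subsec:stability}
Take $J=\{1,\ldots,e\}$ in Claim~\ref{clm:key}. By~\eqref{difference}, if $d\,\Gamma^m(X;a)\sim 0$ then $d\,\Gamma^e(X;a)\sim 0$ for every $e\ge m$. This is Proposition~2.4 of~\cite{ogrady}, with integer coefficients and without smoothness.

\subsection{An application to blow-ups}\label{subsec:application}
Let $V\subset Y$ be smooth projective varieties, with $V$ of codimension $g$, and let $X$ be the blow-up of $Y$ along $V$. Let $a\in X$ lie over $b\in V$. Proposition~0.3 of~\cite{ogrady} asserts that $\Gamma^{n+1}(Y;b)\equiv 0$ and $\Gamma^{n-g+1}(V;b)\equiv 0$ imply $\Gamma^{n+1}(X;a)\equiv 0$. Products provide a counterexample, in which the obstruction comes from the normal bundle.

Let $S$ be a complex projective $K3$ surface. By~\cite{beauvoisin} there is a point $c\in S$ such that $\Gamma^3(S;c)\equiv 0$ and every product of two divisor classes lies in $\QQ c$. By~\cite{mumford} we have $\CH_0(S)_\QQ\neq\QQ c$. Resolving the structure sheaf of a suitable point by vector bundles, we find a bundle $F$, of rank $r$ say, with $\ch_2(F)\notin\QQ c$. Twisting by a line bundle preserves this property, so we may assume that $F$ is generated by $k>2r$ sections. These define a morphism $\phi\colon S\to G$ to the Grassmannian of rank-$r$ quotients of $\mathbb C^k$.

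Put $g:=\dim G$, $n:=g+2$, $Y:=S\times G$ and $b:=(c,\phi(c))$, and let $V\cong S$ be the graph of $\phi$. Then $\Gamma^{n-g+1}(V;b)=\Gamma^3(V;b)\equiv 0$. We have $\Gamma^{g+1}(G;\phi(c))\equiv 0$, as for every smooth complex projective rationally connected variety of dimension $g$, see~\cite[Cor.~3.2]{voisin}. Hence $\Gamma^{n+1}(Y;b)\equiv 0$ by Proposition~\ref{prp:main}, and both hypotheses hold.

The normal bundle $N=\phi^*T_G$ of $V$ has class $k[F]-[F^\vee\otimes F]$ in $K_0(S)$. Its second Segre class is therefore
\[
s_2(N)=\ch_2(N)+\tfrac12c_1(N)^2=(k-2r)\ch_2(F)+c_1(F)^2+\tfrac12c_1(N)^2\notin\QQ c .
\]
Let $E\subset X$ be the exceptional divisor. The push-forward of the self-intersection $E^n$ to $S$ is $\pm s_2(N)$ by~\cite[Cor.~4.2.2]{fulton}, so $E^n\notin\QQ a$. Now intersect $\Gamma^{n+1}(X;a)$ with the pull-backs of $E$ from the first $n$ factors and project to the last factor. As in~\cite[\S1.1]{ogrady}, only the two terms with $I\supset\{1,\ldots,n\}$ contribute, and the result is the non-zero class $E^n-\deg(E^n)\,a\in\CH_0(X)_\QQ$. Hence $\Gamma^{n+1}(X;a)\not\equiv 0$.

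\end{document}
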